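\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notations}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rev}[thm]{Review}
\newtheorem*{remark}{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\DB}{\underline{\Omega}}
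\newcommand{\ssm}{\smallsetminus}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\def\sn{\smallskip\noindent}

\title{Deformations of $K$-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that $K_m$-regularity is an open condition in flat projective
families of complex schemes, and that a $K_2$-regular projective scheme
or isolated singularity has no rational vanishing cycles in any
deformation. We deduce that, in characteristic zero, $K_2$-regularity
implies regularity for all determinantal and Pfaffian rings of generic
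codimension. This includes all Cohen-Macaulay rings of codimension two
and all Gorenstein rings of codimension three.
\end{abstract}

\section*{Introduction}

{\bf Vorst's conjecture} \cite{Vor79} says that homotopy invariance of
algebraic $K$-theory detects regularity.

\sn
For an integer $m$, a scheme $X$ is called {\bf $K_m$-regular} if
$K_i(X)\to K_i(X\times\bbA^r)$ is bijective for all $i\leq m$ and all
$r\geq 0$. (For affine $X$ it is enough to take $i=m$, by \cite{Vor79}.)
Regular noetherian schemes have this property for every $m$.
The conjecture asserts conversely that a $K_{d+1}$-regular ring of
dimension $d$, essentially of finite type over a field, is regular.
It was proved by Corti\~nas, Haesemeyer and Weibel in characteristic
zero \cite{CHW08}, and by Kerz, Strunk and Tamme over perfect fields of
positive characteristic \cite{KST21}. Several recent results suggest
that the index $d+1$ can be replaced by $2$ in every dimension.

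\begin{que}[\bf $K_2$-regularity question]
\label{que:main}
Let $R$ be a ring essentially of finite type over a field of
characteristic zero. If $R$ is $K_2$-regular, is $R$ regular?
\end{que}

\begin{remark}
The index $2$ cannot be lowered, because an ordinary double point of a
curve is $K_1$-regular \cite{Vor79b}. Haesemeyer and Weibel showed that
$K_2$-regular affine varieties are normal \cite{HW25}.
In arbitrary dimension, an affirmative answer has been given for the
following affine varieties.\\
$\mathrm{(i)}$
Local complete intersections, by Shen \cite[Theorem~E]{She25}.\\
$\mathrm{(ii)}$
Toric varieties, by Haesemeyer and Henderson-Walshe \cite{HH26}.\\
$\mathrm{(iii)}$
Complex varieties with finite quotient singularities, by Satriano and
Shen \cite{SS26}.
\end{remark}

\sn
We answer the question for a class of rings which need not be complete
intersections and need not come from a group action. Call a local ring
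{\bf determinantal} if it has the form $Q/I$, where $Q$ is regular,
$I$ is generated by the minors of one size of a matrix over $Q$
(or by the Pfaffians of one size of an alternating matrix) together with
some further elements, and $I$ has the same height as in the generic
case. The entries of the matrix are arbitrary.
(See Definition~\ref{df:det}.)

\begin{thm}
\label{thm:introdet}
Let $R$ be a $K_2$-regular local ring essentially of finite type over a
field of characteristic zero. If $R$ is determinantal, then $R$ is
regular. In particular $R$ is regular if it is Cohen-Macaulay of
codimension at most two, or Gorenstein of codimension at most three.
\end{thm}

\sn
We do not compute the differential forms of these rings. Instead we
study how $K$-regularity behaves under deformation. The first main
theorem concerns projective families. It makes no assumption on the
singularities of the fibres.

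\begin{thm}
\label{thm:introproj}
Let $f:\cX\to S$ be a flat projective morphism of schemes of finite type
over $\bbC$, and let $S_m$ be the set of points $s\in S(\bbC)$ such that
the fibre $X_s$ is $K_m$-regular.\\
$\mathrm{(1)}$
For every integer $m$, the set $S_m$ is Zariski open.\\
$\mathrm{(2)}$
All the sheaves $R^qf_*\bbQ$ are locally constant on $S_2$.
\end{thm}

\sn
A smoothing of a nodal cubic shows that $\mathrm{(2)}$ fails on $S_1$.
The proof lifts cohomology classes of the special fibre by means of
topological classes. This idea goes back to Du Bois and Jarraud
\cite{DJ74} for the structure sheaf, and Friedman and Laza \cite{FL24}
applied it to differential forms on families of local complete
intersections. We apply it to truncations of the derived de Rham
complex, in the range of degrees given by a criterion of Shen
(see Proposition~\ref{prop:criterion}). For $m=2$ this range reaches
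just past the middle of the Hodge filtration, and Hodge symmetry then
controls the other half. The second main theorem is the local form of
the first.

\begin{thm}
\label{thm:introlocal}
Let $(A,\mm)$ be the local ring of a scheme of finite type over $\bbC$
at a closed point, and $g\in\mm$ a non-zero divisor. Assume that $A/(g)$
is a reduced $K_m$-regular isolated singularity.\\
$\mathrm{(1)}$
$A_{\pp}$ is $K_m$-regular for every prime ideal $\pp\neq\mm$.\\
$\mathrm{(2)}$
If $m\geq 2$, the Milnor fibre of $g$ has the rational cohomology of a
point.
\end{thm}

\sn
Together with a theorem of A'Campo this has the following consequence,
which contains Shen's theorem on complete intersections.

\begin{cor}
\label{cor:introemb}
Let $(A,\mm)$ be any local ring essentially of finite type over a field
of characteristic zero, and $g\in\mm^2$ a non-zero divisor. If the
punctured spectrum of $A/(g)$ is regular, then $A/(g)$ is not
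$K_2$-regular.
\end{cor}

\sn
We do not answer Question~\ref{que:main} for all rings. A counterexample
would localize to an isolated singularity, and
Theorem~\ref{thm:introlocal} shows that every one-parameter deformation
of it would have a rationally acyclic Milnor fibre. In particular the
deformation theorems give no information about rigid singularities.

\sn
Section~\ref{sec:criterion} expresses $K$-regularity of a projective
scheme in terms of its Hodge filtration, and
section~\ref{sec:families} proves Theorem~\ref{thm:introproj}.
In section~\ref{sec:global} we place a deformation of an isolated
singularity in a projective family whose special fibre has no other
singular point. This is used in section~\ref{sec:local} to prove
Theorem~\ref{thm:introlocal} and Corollary~\ref{cor:introemb}.
The last section proves Theorem~\ref{thm:introdet}.

\sn
\textbf{Conventions.}

\sn
$\mathrm{(1)}$ {\bf Commutative algebra and schemes}\\
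$\mathrm{(i)}$
Rings are commutative with $1$, and fields have characteristic zero.
An {\bf algebraic scheme} is a separated scheme of finite type over
$\bbC$.\\
$\mathrm{(ii)}$
For a local ring $A$, we write $A^h$ for its henselization and
$\widehat{A}$ for its completion. The {\bf codimension} of $A$ is its
embedding dimension minus its dimension.\\
$\mathrm{(iii)}$
From now on, an {\bf isolated singularity} is a reduced local ring of an
algebraic scheme at a closed point whose punctured spectrum is regular.
The ring itself is allowed to be regular.

\sn
$\mathrm{(2)}$ {\bf Topology}\\
$\mathrm{(i)}$
Cohomology with constant coefficients is taken in the classical
topology. For a projective algebraic scheme $X$, we give $H^q(X,\bbQ)$
Deligne's mixed Hodge structure \cite{Del74}. Its weights are at most
$q$, and $F$ denotes its Hodge filtration.\\
$\mathrm{(ii)}$
A space is {\bf acyclic} if it has the rational cohomology of a point.
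We write $\phi_g$ for the vanishing cycle functor of a function $g$.
Thus $(\phi_g\bbQ)_x=0$ if and only if the Milnor fibre of $g$ at $x$ is
acyclic.

\sn
$\mathrm{(3)}$ {\bf Algebraic $K$-theory}\\
We write $K$ for non-connective $K$-theory \cite{TT90} and $KH$ for
homotopy $K$-theory. Hochschild homology $HH$ and cyclic homology $HC$
are taken over $\bbQ$.

\section{A criterion for $K$-regularity}
\label{sec:criterion}

This section collects what we need about $K$-regularity. We first treat
localization and change of the ground field, and then turn to
differential forms.

\begin{rev}
\label{rev:vdK}
For a $\bbQ$-algebra $A$, put
$N^r_i(A)=\coker(K_i(A)\to K_i(A[t_1,\ldots,t_r]))$.
This is an $A$-module, and it commutes with filtered colimits of rings.
By van der Kallen's theorem \cite{vdK86}, we have
$N^r_i(B)=B\otimes_AN^r_i(A)$ for every \'etale $A$-algebra $B$.
The same formula follows for filtered colimits of \'etale algebras.
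\end{rev}

\begin{lem}
\label{lem:basic}
$\mathrm{(1)}$
A $\bbQ$-algebra is $K_m$-regular if and only if all its local rings
are. A local $\bbQ$-algebra is $K_m$-regular if and only if its
henselization, or any given essentially \'etale local extension, is.\\
$\mathrm{(2)}$
A retract of a $K_m$-regular ring is $K_m$-regular.
A $K_1$-regular ring is reduced.\\
$\mathrm{(3)}$
For a field extension $k\subset k'$, a $k$-algebra $A$ is $K_m$-regular
if and only if $A\otimes_kk'$ is.\\
$\mathrm{(4)}$
An algebraic scheme which is smooth outside a finite set is
$K_m$-regular if and only if all its local rings are.
\end{lem}

\begin{proof}[\bf Proof]
Assertion $\mathrm{(1)}$ follows from \ref{rev:vdK} and faithful
flatness. The first part of $\mathrm{(2)}$ holds by functoriality.
If $a\neq0$ is nilpotent, the determinant shows that the class of $1+at$
in $K_1(A[t])$ does not come from $K_1(A)$.

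\sn
The field $k'$ is a filtered colimit of \'etale algebras over polynomial
rings over $k$, so $K_m$-regularity ascends in $\mathrm{(3)}$.
It descends along algebraic extensions by \ref{rev:vdK}. It remains to
prove descent when $k$ is algebraically closed. Then $k'$ is a filtered
union of finitely generated $k$-algebras, each of which retracts onto
$k$. Hence $N^r_i(A)\to N^r_i(A\otimes_kk')$ is injective.

\sn
For $\mathrm{(4)}$, the presheaf
$U\mapsto\Cone(K(U)\to K(U\times\bbA^r))$ satisfies Zariski descent
\cite{TT90}. Its homotopy sheaves are supported at the finitely many
singular points and so have no higher cohomology. The $i$-th homotopy
group of its global sections is therefore
$\bigoplus_xN^r_i(\cO_{X,x})$.
\end{proof}

\begin{nt}
Let $X$ be an algebraic scheme and $k=\bbQ$ or $\bbC$.
We write $L\Omega^p_{X/k}$ for the $p$-th derived exterior power of the
cotangent complex. We put
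$\DB^p_{X/k}=R\epsilon_*\Omega^p_{Y_{\bullet}/k}$, where
$\epsilon:Y_{\bullet}\to X$ is a cubical hyperresolution. This complex
computes the $cdh$-cohomology of $\Omega^p_{/k}$, and for $k=\bbC$ it is
the $p$-th Du Bois complex. Put
$$C^p_k(X)=\Cone\left(R\Gamma(X,L\Omega^p_{X/k})\to
R\Gamma(X,\DB^p_{X/k})\right).$$
\end{nt}

\begin{rev}
\label{rev:CHW}
We use two results of Corti\~nas, Haesemeyer and Weibel
\cite[Theorem~1.6 and \S2]{CHW08}. Write $HC_{cdh}$ and $HH_{cdh}$ for
the $cdh$-fibrant replacements. Then for every algebraic scheme $X$,
\begin{align*}
\Cone(K(X)\to KH(X))&\simeq\Cone(HC(X)\to HC_{cdh}(X))[1],\\
\Cone(HH(X)\to HH_{cdh}(X))&\simeq
\textstyle\bigoplus_{p\geq0}C^p_{\bbQ}(X)[p].
\end{align*}
The homotopy groups of these cones vanish in sufficiently negative
degrees.
\end{rev}

\begin{lem}
\label{lem:cones}
An algebraic scheme $X$ is $K_m$-regular if and only if
$H^j(C^p_{\bbC}(X))=0$ whenever $p-j\leq m$.
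\end{lem}

\begin{proof}[\bf Proof]
Let $n_k(X)$ be the least value of $p-j$ for which $H^j(C^p_k(X))\neq0$,
or $\infty$ if there is none. The transitivity triangle for
$\bbQ\subset\bbC$ gives a finite filtration of $C^p_{\bbQ}(X)$ with
graded pieces
$\Omega^a_{\bbC/\bbQ}\otimes_{\bbC}C^{p-a}_{\bbC}(X)$ $(a\geq0)$, the
piece $a=0$ being a quotient. Hence $n_{\bbQ}(X)\geq n_{\bbC}(X)$.
If $p-j=n_{\bbC}(X)$, the pieces with $a\geq1$ have no cohomology in
degree $j+1$, so $H^j(C^p_{\bbQ}(X))\to H^j(C^p_{\bbC}(X))$ is onto.
Therefore $n_{\bbQ}(X)=n_{\bbC}(X)$.

\sn
By the triangle $HH\to HC\to HC[2]$, the cones for $HH$ and $HC$ in
\ref{rev:CHW} have their lowest non-zero homotopy groups in the same
degree. Hence $n_{\bbC}(X)>m$ if and only if
\begin{equation}
\label{equ:KH}
\pi_i\Cone(K(X)\to KH(X))=0\quad\text{for $i\leq m+1$.}
\end{equation}
This cone is the realization of the simplicial spectrum
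$\Cone(K(X)\to K(X\times\Delta^{\bullet}))$, which is zero in simplicial
degree $0$. If $X$ is $K_m$-regular, its terms have no homotopy in
degrees $\leq m$, and (\ref{equ:KH}) follows.

\sn
Conversely assume $n_{\bbC}(X)>m$. The K\"unneth formula
$$C^p_{\bbC}(X\times\bbA^r)=\textstyle\bigoplus_{a}
C^{p-a}_{\bbC}(X)\otimes_{\bbC}\Gamma(\bbA^r_{\bbC},\Omega^a)$$
gives $n_{\bbC}(X\times\bbA^r)>m$. By (\ref{equ:KH}) we get
$K_i(X\times\bbA^r)=KH_i(X\times\bbA^r)=KH_i(X)$ for all $i\leq m$ and
$r\geq 0$.
\end{proof}

\begin{df}[\bf Truncated derived de Rham complexes]
\label{df:deRham}
Let $S$ be an affine algebraic scheme and $\cX\subset P=\bbP^n_S$ a
closed subscheme which is flat over $S$. Choose a resolution of
$\cO_{\cX}$ by a commutative differential graded algebra
$$\cA=\Sym_{\cO_P}(\cV_1[1]\oplus\cV_2[2]\oplus\cdots)$$
where the $\cV_i$ are vector bundles on $P$. The complex
$\Omega^a_{\cA/S}$ represents $L\Omega^a_{\cX/S}$. For $p\geq0$, we
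define $D^p_{\cX/S}$ to be the total complex of
$$\cA\to\Omega^1_{\cA/S}\to\cdots\to\Omega^p_{\cA/S}.$$
It is a bounded above complex of vector bundles on $P$, exact outside
$\cX$, whose differentials are $\cO_S$-linear differential operators.
If $S=\Spec\bbC$, we omit $S$ from the notation. By flatness, the
restriction of $D^p_{\cX/S}$ to the fibre over $s\in S(\bbC)$ is a
complex $D^p_{X_s}$ of the same kind.
\end{df}

\begin{rem}
\label{rem:unit}
$\mathrm{(1)}$
The complex $D^p_{\cX/S}$ has a finite filtration with graded pieces
$\Omega^a_{\cA/S}[-a]$. Hence its higher direct images on $S$ are
coherent, and by GAGA they commute with analytification.\\
$\mathrm{(2)}$
The constant functions define a map from $\bbC_P$ to the analytification
of $D^p_{\cX/S}$. The target is exact outside $\cX$, so in the derived
category this map factors canonically through $\bbC_{\cX}$.
The construction is compatible with restriction to fibres.\\
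$\mathrm{(3)}$
Let $X$ be a projective algebraic scheme and $\DB^{\bullet}_X$ its
filtered Du Bois complex. The augmentation $\cA\to\cO_X$ induces
filtered maps
$$D^p_X\to\Omega^{\leq p}_X\to\DB^{\bullet}_X/F^{p+1}.$$
By \cite{Del74} and \cite{DB81}, the $q$-th hypercohomology of the last
complex is $H^q(X,\bbC)/F^{p+1}$. We obtain maps
$$H^q(X,\bbC)\overset{\iota}{\longrightarrow}H^q(X,D^p_X)
\overset{\gamma}{\longrightarrow}H^q(X,\bbC)/F^{p+1}$$
whose composition is the projection. In particular $\gamma$ is always
surjective.
\end{rem}

\begin{df}[\bf Good pairs]
\label{df:good}
Let $X$ be a projective algebraic scheme. A pair of integers $(q,p)$
with $p\geq0$ is {\bf good} for $X$ if
$\gamma:H^q(X,D^p_X)\to H^q(X,\bbC)/F^{p+1}$ is bijective, or
equivalently, if these two spaces have the same dimension.
\end{df}

\sn
The next proposition is a reformulation of Shen's criterion
\cite[Theorem~7.1]{She25}.

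\begin{prop}
\label{prop:criterion}
A projective algebraic scheme $X$ is $K_m$-regular if and only if every
pair $(q,p)$ with $2p-q\leq m-1$ is good for $X$.
\end{prop}

\begin{proof}[\bf Proof]
Let $B^p$ be the cone of
$R\Gamma(X,D^p_X)\to R\Gamma(X,\DB^{\bullet}_X/F^{p+1})$, and put
$B^{-1}=0$. There are triangles $C^p_{\bbC}(X)[-p]\to B^p\to B^{p-1}$,
and so exact sequences
$$H^{q-1}(B^{p-1})\to H^{q-p}(C^p_{\bbC}(X))\to H^q(B^p)
\to H^q(B^{p-1}).$$
By induction on $p$, the condition of \ref{lem:cones} implies
$H^q(B^p)=0$ for $2p-q\leq m$. The first three terms of the sequence
give the converse implication. Since $\gamma$ is surjective in every
degree, $H^q(B^p)$ is the kernel of $\gamma$ in degree $q+1$.
\end{proof}

\section{$K$-regularity in projective families}
\label{sec:families}

In this section we prove Theorem~\ref{thm:introproj}. The main step is
Proposition~\ref{prop:curve}, which treats a single good pair over a
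curve. Until the proof of the theorem, $f:\cX\to S$ is a flat projective
morphism to a smooth affine curve, $0\in S$ is a closed point, $t$ is a
local parameter at $0$, and $\Delta$ is a sufficiently small disc around
$0$.

\begin{rev}[\bf Limit mixed Hodge structures]
\label{rev:limit}
For $s\in\Delta\ssm\{0\}$ we have the specialization map
$$\spe:H^q(X_0,\bbQ)=H^q(f^{-1}\Delta,\bbQ)\to H^q(X_s,\bbQ).$$
Let $W$ be the weight filtration of $H^q(X_s,\bbQ)$, and $N$ the
logarithm of the unipotent part of the monodromy. The space
$H^q(X_s,\bbQ)$ carries a second mixed Hodge structure $H^q_{\lim}$,
whose weight filtration we denote by $M$. It has the following
properties, which do not require the fibres to be smooth.
(See \cite{ElZ86}, or \cite{Sai90} and \cite{Sai00}.)\\
{\bf (Lim 1)}
$\spe:H^q(X_0,\bbQ)\to H^q_{\lim}$ is a morphism of mixed Hodge
structures, and its image lies in $\Ker N$.\\
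{\bf (Lim 2)}
$\dim F^pH^q_{\lim}=\dim F^pH^q(X_s,\bbC)$ for every $p$.\\
{\bf (Lim 3)}
$N$ preserves $W$, sends $M_j$ into $M_{j-2}$, and induces isomorphisms
$N^r:\gr^M_{w+r}\gr^W_w\to\gr^M_{w-r}\gr^W_w$ for all $w$ and $r\geq0$.
\end{rev}

\begin{prop}
\label{prop:curve}
Assume that $(q,p)$ is good for $X_0$, and consider $\spe$ in degree
$q$ with complex coefficients. Then\\
$\mathrm{(1)}$
$(q,p)$ is good for $X_s$ for all $s\in\Delta$.\\
$\mathrm{(2)}$
$F^{p+1}\coker(\spe)=\coker(\spe)$.\\
$\mathrm{(3)}$
If $(q-1,p)$ is also good for $X_0$, then
$F^{p+1}\Ker(\spe)=\Ker(\spe)$.
\end{prop}

\begin{proof}[\bf Proof]
Let $\cE^j$ be the $j$-th higher direct image of $D^p_{\cX/S}$, regarded
as a coherent analytic sheaf, and let $E^j$ be its stalk at $0$. This is
a finitely generated $\bbC\{t\}$-module. The terms of $D^p_{\cX/S}$ are
flat over $S$, so we have exact sequences
\begin{equation}
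\label{equ:basechange}
0\to E^j/tE^j\to H^j(X_0,D^p_{X_0})\to\Ker(t:E^{j+1}\to E^{j+1})\to0.
\end{equation}
We may assume that $\cE^q$ and $\cE^{q+1}$ are locally free on
$\Delta\ssm\{0\}$. The analogous sequence at $s\neq0$ then identifies
the fibre of $\cE^q$ at $s$ with $H^q(X_s,D^p_{X_s})$.

\sn
By \ref{rem:unit} $\mathrm{(2)}$, the map $\iota$ for $X_0$ lifts to
$$\widetilde{\iota}:H^j(X_0,\bbC)=H^j(f^{-1}\Delta,\bbC)\to E^j.$$
If $(j,p)$ is good for $X_0$, then $\iota$ is surjective in degree $j$,
and (\ref{equ:basechange}) gives
\begin{equation}
\label{equ:fibre}
E^j/tE^j=H^j(X_0,\bbC)/F^{p+1},\qquad
\text{$E^{j+1}$ is torsion free.}
\end{equation}
A class $v\in\Ker(\spe)$ restricts to zero on every $X_s$ with $s\neq0$.
The section $\widetilde{\iota}(v)$ of $\cE^q$ therefore vanishes on
$\Delta\ssm\{0\}$, and so it is a torsion element of $E^q$.
Thus for $s\neq0$ we have
\begin{align*}
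\dim H^q(X_s,\bbC)/F^{p+1}
&\leq\dim H^q(X_s,D^p_{X_s})=\rank E^q\\
&\leq\dim H^q(X_0,\bbC)/(F^{p+1}+\Ker(\spe))\\
&\leq\dim H^q_{\lim}/F^{p+1}.
\end{align*}
The first inequality holds because $\gamma$ is surjective. The second
holds by (\ref{equ:fibre}), because the rank of $E^q$ is the dimension
of $E^q$ modulo torsion and $tE^q$. The third holds because $\spe$ is
strict for $F$, by {\bf (Lim 1)}. The two ends are equal by
{\bf (Lim 2)}, so all three are equalities. The first equality is
assertion $\mathrm{(1)}$ and the third is assertion $\mathrm{(2)}$.

\sn
If $(q-1,p)$ is good as well, then $E^q$ is torsion free by
(\ref{equ:fibre}). Hence $\widetilde{\iota}(v)=0$ for
$v\in\Ker(\spe)$, and so $v\in F^{p+1}$. This is assertion
$\mathrm{(3)}$.
\end{proof}

\begin{prop}
\label{prop:sp}
If $X_0$ is $K_2$-regular, then $\spe$ is bijective in every degree.
\end{prop}

\begin{proof}[\bf Proof]
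By \ref{prop:criterion}, every pair $(q,p)$ with $2p-q\leq1$ is good for
$X_0$. We use the following consequence of Hodge symmetry: if a rational
mixed Hodge structure $H$ satisfies $F^{p+1}H_{\bbC}=H_{\bbC}$, then
every Hodge type $(a,b)$ of $H$ has $a,b\geq p+1$, so all weights of $H$
are at least $2p+2$.

\sn
Fix $q\geq0$. For $p=\lfloor q/2\rfloor$, both $(q,p)$ and $(q-1,p)$ are
good. By \ref{prop:curve} $\mathrm{(3)}$, the weights of $\Ker(\spe)$
are at least $2p+2>q$. The weights of $H^q(X_0,\bbQ)$ are at most $q$,
so $\spe$ is injective.

\sn
For $p=\lceil q/2\rceil$, the pair $(q,p)$ is good. By \ref{prop:curve}
$\mathrm{(2)}$, the weights of $\coker(\spe)$ are at least $q+2$. Hence
\begin{equation}
\label{equ:kerN}
M_{q+1}\subset\im(\spe)\subset\Ker N.
\end{equation}
Suppose that $M_{q+1}\neq H^q_{\lim}$. Then
$\gr^M_{w+r}\gr^W_w\neq0$ for some $w\leq q$ and some $r$ with
$w+r\geq q+2$. In particular $r\geq2$. By {\bf (Lim 3)} there is
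$v\in M_{w+r}$ with $N^rv\neq0$. But $N^{r-1}v$ lies in
$M_{w-r+2}\subset M_q$, which contradicts (\ref{equ:kerN}).
So $M_{q+1}=H^q_{\lim}$, and $\spe$ is surjective by (\ref{equ:kerN}).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:introproj}]
Now $S$ is arbitrary. We may assume that it is affine.

\sn
Proof of assertion $\mathrm{(1)}$:
Let $d$ be a bound for the dimensions of the fibres. If $q>p+d$, then
$H^q(X_s,D^p_{X_s})=0$ and $(q,p)$ is good. Only finitely many pairs
satisfy $2p-m+1\leq q\leq p+d$. For each of them, the two dimensions in
\ref{df:good} are constructible functions of $s$. For the first this
follows from \ref{rem:unit} $\mathrm{(1)}$ and generic base change.
For the second it holds because, over any irreducible subvariety of $S$,
the cohomology of the fibres is generically a variation of mixed Hodge
structure. So $S_m$ is constructible by \ref{prop:criterion}.

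\sn
If $S_m$ were not open, there would be a morphism from a smooth curve to
$S$ which sends one point into $S_m$ and almost all other points outside
$S_m$. The pulled back family would contradict \ref{prop:criterion} and
\ref{prop:curve} $\mathrm{(1)}$.

\sn
Proof of assertion $\mathrm{(2)}$:
Put $\cF=R^qf_*\bbQ$ and let $s\in S_2$. On a small neighbourhood of $s$
there is a map $\alpha$ from the constant sheaf with value $\cF_s$ to
$\cF$ which is the identity at $s$. Partition $S$ into finitely many
smooth irreducible locally closed subsets $T$ on which $\cF$ is locally
constant. Let $\nu:\widetilde{T}\to\overline{T}$ be the normalization of
the closure of one of them. Each point of $\nu^{-1}(s)$ has arbitrarily
small neighbourhoods $V$ such that $V\cap\nu^{-1}(T)$ is connected.
On this set $\nu^*\alpha$ is a map of local systems. It is bijective at
some point of the set, by \ref{prop:sp} applied to a curve which passes
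through the given point and meets $\nu^{-1}(T)$. So it is bijective on
the whole set. Since $\nu$ is finite, $\alpha$ is bijective at all
points of $T$ near $s$.
\end{proof}

\section{A globalization theorem for isolated singularities}
\label{sec:global}

Looijenga \cite[Appendix]{Loo86} showed that every smoothing of an
isolated singularity occurs in a projective family whose special fibre
has no other singular point. We need a version in which the base has any
dimension and the nearby fibres may be singular. Throughout this
section, $U$ is an affine algebraic scheme, $x\in U$ is a closed point
with local ring $(A,\mm)$, and $g=(g_1,\ldots,g_c)$ is an $A$-regular
sequence in $\mm$ such that $A/(g)$ is an isolated singularity.
We regard $g$ as an element of $A^c$.

\sn
The first lemma is the usual finite determinacy argument, carried out
on the possibly singular space $U$.

\begin{lem}[\bf Finite determinacy]
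\label{lem:determinacy}
There is an integer $n_0$ with the following property. For every
$h\in A^c$ with $h\equiv g$ modulo $\mm^{n_0}$, some $\bbC$-algebra
automorphism of $A^h$ carries the ideal $(h)$ onto $(g)$.
In particular $h$ is an $A$-regular sequence, and $A/(h)$ is an isolated
singularity whose henselization is isomorphic to that of $A/(g)$.
\end{lem}

\begin{proof}[\bf Proof]
Consider the submodule
$$T=(g)A^c+\{\delta(g);\ \delta\in\Der_{\bbC}(A)\}\subset A^c.$$
Let $\pp\neq\mm$ be a prime ideal. If $(g)\not\subset\pp$, then
$T_{\pp}=A^c_{\pp}$. If $(g)\subset\pp$, then $A_{\pp}/(g)$ is regular.
So $A_{\pp}$ is regular, and $dg_1,\ldots,dg_c$ are part of a basis of
$\Omega^1_{A_{\pp}/\bbC}$. Again $T_{\pp}=A^c_{\pp}$. Hence
$\mm^eA^c\subset T$ for some $e\geq1$. We put $n_0=2e+2$.

\sn
Let $h\in\widehat{A}^c$ satisfy $h\equiv g$ modulo $\mm^n$, where
$n\geq n_0$. We can write $h-g=Bg+\delta(g)$, where the matrix $B$ has
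entries in $\mm^{n-e}\widehat{A}$ and the continuous derivation $\delta$
takes values in $\mm^{n-e}\widehat{A}$. Then $\exp(-\delta)$ is an
automorphism of $\widehat{A}$, and
$$(1+B)^{-1}\exp(-\delta)(h)\equiv g\quad
\text{modulo $\mm^{2(n-e)-1}$.}$$
Since $2(n-e)-1\geq n+1$, we can repeat this step and pass to the limit.
We obtain an automorphism $\sigma$ of $\widehat{A}$, congruent to the
identity modulo $\mm^2$, and an invertible matrix $B'$ such that
$\sigma(h)=B'g$.

\sn
Now let $h\in A^c$. After shrinking $U$, the images under $\sigma$ of
generators of $\cO(U)$ and the entries of $B'$ form a solution of a
finite system of polynomial equations over $A$. By Artin approximation
\cite{Art69}, there is a solution in $A^h$ which agrees with it modulo
$\mm^2$. The corresponding endomorphism of $A^h$ induces a surjective,
hence bijective, endomorphism of $\widehat{A}$. So it is \'etale, and
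therefore an automorphism.
\end{proof}

\begin{thm}[\bf Globalization theorem]
\label{thm:global}
For every $n\geq n_0$ there are an element $h\in A^c$ with $h\equiv g$
modulo $\mm^n$, an \'etale neighbourhood $(S,0)\to(\bbA^c,0)$, a flat
projective morphism $f:\cX\to S$ and a point $x'\in X_0$ with the
following properties.\\
{\bf (Gl 1)}
The morphism $f$ is smooth at every point of $X_0\ssm\{x'\}$, and its
non-smooth locus is finite over $S$.\\
{\bf (Gl 2)}
A neighbourhood of $x'$ in $\cX$ is isomorphic over $S$ to a
neighbourhood of $(x,0)$ in the base change to $S$ of the map
$h:U\to\bbA^c$, which is defined near $x$.
\end{thm}

\begin{proof}[\bf Proof]
The ring $A$ is reduced because $A/(g)$ is. After shrinking $U$, we may
therefore embed it as an open subset in a reduced projective scheme $V$.
By Hironaka's theorem there is an ideal sheaf $\cJ$ on $V$ such that its
zero scheme $Z$ lies in the singular locus and the blow-up
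$\rho:\widetilde{V}\to V$ of $\cJ$ is smooth.

\sn
Choose $d$ so large that $\mm_x^n(d)$ is globally generated and
$H^0(V,\cO(d))\to(\cO_V/\mm_x^n)(d)$ is onto. Fix a section $s_0$ of
$\cO(d)$ with $s_0(x)\neq0$. For $1\leq i\leq c$, let $s_i$ be a general
member of the affine space of sections which satisfy
$s_i/s_0\equiv g_i$ modulo $\mm^n$, and put $h_i=s_i/s_0$.
By Bertini's theorem, $\rho^*s_1,\ldots,\rho^*s_c$ cut out a smooth
subscheme of codimension $c$ in $\widetilde{V}\ssm\rho^{-1}(x)$.
With coordinates $\tau_1,\ldots,\tau_c$ on $\bbA^c$, put
$$\cW=\{s_1=\tau_1s_0,\ \ldots,\ s_c=\tau_cs_0\}
\subset V\times\bbA^c.$$
Near $(x,0)$ this is the graph of $h$.

\sn
By \ref{lem:determinacy}, $h$ is a regular sequence and $A/(h)$ is an
isolated singularity. So $V$ is smooth at all points of $\{h=0\}$ in a
punctured neighbourhood of $x$. Let $Z_{\cW}$ be the inverse image of
$Z$ in $\cW$. Then $(x,0)$ is either an isolated point of the fibre of
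$Z_{\cW}$ over $0$, or does not belong to it. By
\cite[18.12.1]{EGA}, there is an affine \'etale neighbourhood $(S,0)$ of
the origin over which we have a decomposition into closed subschemes
$$Z_{\cW}\times_{\bbA^c}S=Z'\sqcup Z''$$
such that the fibre of $Z'$ over $0$ is contained in $\{(x,0)\}$ and
$(x,0)\notin Z''$.

\sn
We now resolve along $Z''$ only. Put $\cW_S=\cW\times_{\bbA^c}S$.
The projection $\cW_S\times_V\widetilde{V}\to\cW_S$ is an isomorphism
outside $Z'\sqcup Z''$. Define $\cX$ by gluing its restriction over
$\cW_S\ssm Z'$ to the scheme $\cW_S\ssm Z''$. Equivalently, $\cX$ is the
relative Proj of the graded algebra which is the pull-back of
$\bigoplus_j\cJ^j$ outside $Z'$ and a polynomial algebra in one variable
outside $Z''$. So $f:\cX\to S$ is projective. Let $x'$ be the unique
point over $(x,0)$. Then {\bf (Gl 2)} holds, and $f$ is flat at $x'$
because $h$ is a regular sequence.

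\sn
Near any other point of $X_0$, the scheme $\cX$ is defined in
$\widetilde{V}\times S$ by the equations
$\rho^*s_i=\tau_i\rho^*s_0$. By the choice of the $s_i$ and the Jacobian
criterion, $f$ is smooth there. Since $f$ is proper, we can shrink $S$
so that $f$ is flat and its non-smooth locus is finite over $S$.
\end{proof}

\section{Deformations of isolated singularities}
\label{sec:local}

We now combine the last two sections to prove
Theorem~\ref{thm:introlocal} and Corollary~\ref{cor:introemb}.
We keep the notation of section~\ref{sec:global}.

\begin{prop}
\label{prop:local}
Assume that $A/(g)$ is $K_m$-regular, and let $h$ and $f:\cX\to S$ be as
in \ref{thm:global}. Then\\
$\mathrm{(1)}$
For all closed points $s$ in a Zariski neighbourhood of $0$, the local
rings of $X_s$ are $K_m$-regular.\\
$\mathrm{(2)}$
If $m\geq2$, then for every non-zero linear form $\ell$ on $\bbC^c$, the
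Milnor fibre of $\ell\circ h$ at $x$ is acyclic.
\end{prop}

\begin{proof}[\bf Proof]
The local ring of $X_0$ at $x'$ has the same henselization as $A/(g)$,
by {\bf (Gl 2)} and \ref{lem:determinacy}. So $X_0$ is $K_m$-regular by
{\bf (Gl 1)} and \ref{lem:basic} $\mathrm{(1)}$, $\mathrm{(4)}$.
By Theorem~\ref{thm:introproj} $\mathrm{(1)}$, so are the nearby fibres.
They are smooth outside finite sets, so \ref{lem:basic} $\mathrm{(4)}$
gives assertion $\mathrm{(1)}$.

\sn
Regard $\ell$ as a function on $S$. It is a submersion. If $m\geq2$, the
cohomology sheaves of $Rf_*\bbQ$ are locally constant near $0$ by
Theorem~\ref{thm:introproj} $\mathrm{(2)}$. Vanishing cycles commute
with proper direct images, so
$$R\Gamma(X_0,\phi_{\ell\circ f}\bbQ)=(\phi_{\ell}Rf_*\bbQ)_0=0.$$
The function $\ell\circ f$ is smooth wherever $f$ is smooth. Hence the
left hand side is the stalk of $\phi_{\ell\circ f}\bbQ$ at $x'$, which
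is $(\phi_{\ell\circ h}\bbQ)_x$ by {\bf (Gl 2)}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:introlocal}]
We apply \ref{thm:global} with $c=1$, taking $S$ connected.

\sn
Proof of assertion $\mathrm{(1)}$:
The family $f$ is defined over a countable algebraically closed subfield
$k_0$ of $\bbC$. Let $s\in S(\bbC)$ be a point which is generic over
$k_0$ and lies in the neighbourhood of \ref{prop:local} $\mathrm{(1)}$.
The field $\bbC$, regarded as an extension of $k_0(S)$ by means of $s$,
is isomorphic over $k_0(S)$ to an algebraic closure of $\bbC(S)$.
So $X_s$ is isomorphic, as an abstract scheme, to the geometric generic
fibre of $f$. By \ref{lem:basic} $\mathrm{(1)}$ and $\mathrm{(3)}$, the
local rings of the generic fibre are $K_m$-regular.

\sn
The ring $\cO_{\cX,x'}$ is an essentially \'etale local extension of
$A$. If $h\notin\pp$, a prime ideal of $\cO_{\cX,x'}$ over $\pp$ belongs
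to the generic fibre, and so $A_{\pp}$ is $K_m$-regular.
If $h\in\pp\neq\mm$, then $A_{\pp}/(h)$ is regular, and hence so is
$A_{\pp}$.

\sn
Proof of assertion $\mathrm{(2)}$:
The Milnor fibre of $h$ is acyclic by \ref{prop:local} $\mathrm{(2)}$.
By \ref{lem:determinacy}, an analytic automorphism of $(U,x)$ carries
$h$ to $ug$ for a unit $u$. The cohomology of the Milnor fibre of $g$ is
that of the infinite cyclic covering of $B\ssm\{g=0\}$ defined by $g$,
where $B$ is a small neighbourhood of $x$. Since $u$ has a logarithm on
$B$, the function $ug$ defines the same covering.
\end{proof}

\begin{rem}[\bf Reduction to the complex numbers]
\label{rem:Lefschetz}
Let $A$ be a local ring essentially of finite type over a field, and $R$
a quotient of $A$ with regular punctured spectrum. After adjoining to
the ground field lifts of a transcendence basis of the residue field, we
may assume that $A$ is the local ring of an affine scheme of finite type
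over a field $k$ at a closed point. We may also assume that the closed
subscheme corresponding to $R$ is regular outside this point.
Extend scalars to $\overline{k}$ and choose a point above the given one.
Descend the schemes, the point and any finitely many given functions to
a countable algebraically closed subfield of $\overline{k}$, and extend
scalars from this subfield to $\bbC$.

\sn
These operations preserve heights of ideals, regular sequences,
membership in $\mm^2$, and the regularity or non-regularity of $A$ and
of $R$. They preserve $K_m$-regularity of $R$ by \ref{lem:basic}
$\mathrm{(1)}$ and $\mathrm{(3)}$. If $R$ is $K_2$-regular, the
resulting complex ring is reduced by \ref{lem:basic} $\mathrm{(2)}$, and
so it is an isolated singularity.
\end{rem}

\begin{rev}[\bf A'Campo's theorem]
\label{rev:ACampo}
Let $g$ be a holomorphic function on an arbitrary germ of a complex
space. If $g$ lies in the square of the maximal ideal, then the
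Lefschetz number of the monodromy on the Milnor fibre of $g$ is zero
\cite[Th\'eor\`eme~1bis]{ACa73}.
\end{rev}

\begin{proof}[\bf Proof of Corollary~\ref{cor:introemb}]
Suppose that $A/(g)$ is $K_2$-regular. By \ref{rem:Lefschetz}, we may
assume that we are in the situation of Theorem~\ref{thm:introlocal}.
The Milnor fibre of $g$ is then acyclic, so the Lefschetz number of its
monodromy is $1$. This contradicts \ref{rev:ACampo}.
\end{proof}

\begin{cor}[\bf Shen \cite{She25}]
\label{cor:lci}
A $K_2$-regular local complete intersection ring, essentially of finite
type over a field, is regular.
\end{cor}

\begin{proof}[\bf Proof]
Otherwise we localize at a minimal prime of the singular locus.
The resulting ring has the form $Q/(f_1,\ldots,f_c)$ with $c\geq1$,
where $Q$ is a regular local ring essentially of finite type over the
field and $f_1,\ldots,f_c$ is a regular sequence in the square of its
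maximal ideal. Apply Corollary~\ref{cor:introemb} to
$A=Q/(f_1,\ldots,f_{c-1})$ and $g=f_c$.
\end{proof}

\section{Determinantal singularities}
\label{sec:det}

In this section we prove Theorem~\ref{thm:introdet}. We use
Theorem~\ref{thm:introlocal} $\mathrm{(1)}$ to put the defining matrix
in general position up to order two. We then exhibit a non-zero
vanishing cycle, which \ref{prop:local} $\mathrm{(2)}$ forbids.

\begin{df}[\bf Determinantal rings]
\label{df:det}
Let $0\leq r<a$ be integers, and let $Z_0\subset M_0$ be one of the
following pairs of varieties over $\bbQ$.\\
$\mathrm{(i)}$
$M_0$ is the space of $a\times b$ matrices, where $b\geq a$, and $Z_0$
is defined by the minors of size $r+1$.\\
$\mathrm{(ii)}$
$M_0$ is the space of alternating matrices of size $2a$ or $2a+1$, and
$Z_0$ is defined by the Pfaffians of size $2r+2$.\\
For $e\geq0$, we call the pair
$Z=Z_0\times\{0\}\subset M=M_0\times\bbA^e$ a {\bf format}.
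A local ring $R$ is {\bf determinantal} if there are a format, a regular
local ring $Q$ essentially of finite type over a field, and a morphism
$\varphi:\Spec Q\to M$ such that $\Spec R=\varphi^{-1}(Z)$ and
$$\dim Q-\dim R=\dim M-\dim Z.$$
\end{df}

\begin{rem}
\label{rem:format}
$\mathrm{(1)}$
The variety $Z$ is Cohen-Macaulay \cite{HE71}, \cite{KL80}.
The graph of $\varphi$ cuts out $\Spec R$ in $Z\times\Spec Q$ by
$\dim M$ equations. The condition on dimensions says exactly that these
equations form a regular sequence. In particular, localizations of
determinantal rings are determinantal.\\
$\mathrm{(2)}$
If the matrix given by $\varphi$ has a unit entry, row and column
operations give a presentation of the same ring in which $a$ and $r$ are
both smaller by one. So we may always assume that $\varphi$ sends the
closed point to the origin. If $r=0$, then $R$ is a complete
intersection.\\
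$\mathrm{(3)}$
Cohen-Macaulay local rings of codimension two are determinantal by the
Hilbert-Burch theorem, and Gorenstein local rings of codimension three
are determinantal by the Buchsbaum-Eisenbud theorem \cite{BE77}.
Cohen-Macaulay local rings of codimension one are hypersurfaces.
\end{rem}

\sn
From now on we regard $Z$ and $M$ as complex varieties. We call a linear
form on $M$ {\bf general} if its restriction to $M_0$, regarded as a
matrix, has maximal rank. These restrictions form a single dense orbit
under changes of bases, and changes of bases preserve the stratification
of $Z$ by rank. So a general form is a non-degenerate covector at the
origin in the sense of stratified Morse theory.

\begin{lem}
\label{lem:link}
Let $G_0$ be a germ of a holomorphic function on $(M,0)$ which vanishes
at $0$ and whose differential at $0$ is general. Then the Milnor fibre
of $G_0|_Z$ at the origin has Euler characteristic
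$$1-(-1)^r\binom{a-1}{r}.$$
In particular it is not acyclic.
\end{lem}

\begin{proof}[\bf Proof]
This Milnor fibre is the complex link of $Z$ at the origin, and its
homotopy type does not depend on $G_0$ \cite[Part~II, \S2]{GM88}.
Write $T_{ij}$ for the entries of a matrix. We may take
$G_0=\sum_{i=1}^aT_{ii}$ in case $\mathrm{(i)}$ and
$G_0=\sum_{i=1}^aT_{2i-1,2i}$ in case $\mathrm{(ii)}$. By homogeneity,
the Milnor fibre has the homotopy type of $L=Z\cap\{G_0=1\}$.

\sn
A torus acts on $L$. In case $\mathrm{(i)}$ it acts by
$T_{ij}\mapsto\lambda_i\lambda_j^{-1}T_{ij}$. In case $\mathrm{(ii)}$ it
acts by $T\mapsto\Lambda T\Lambda$, where $\Lambda$ is diagonal with
entries $\lambda_1,\lambda_1^{-1},\ldots,\lambda_a,\lambda_a^{-1}$,
followed by $1$ if the size is odd. In both cases the fixed locus is the
set of $u\in\bbC^a$ such that $\sum u_i=1$ and at most $r$ of the $u_i$
are non-zero. The set $\{u\in(\bbC^{\times})^j;\ \sum u_i=1\}$ has Euler
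characteristic $(-1)^{j-1}$. Therefore
$$\chi(L)=\sum_{j=1}^r(-1)^{j-1}\binom{a}{j}
=1-(-1)^r\binom{a-1}{r}.$$
This is different from $1$ because $r\leq a-1$.
\end{proof}

\begin{df}[\bf General position]
\label{df:general}
Let $Y$ be a smooth complex variety of dimension $d$ and $y\in Y$ a
closed point. A morphism $\varphi:(Y,y)\to(M,0)$ is in
{\bf general position} if one of the following holds.\\
{\bf (Gen 1)}
$d\geq\dim M$, and $\varphi$ is smooth at $y$.\\
{\bf (Gen 2)}
$d<\dim M$, and there is a general linear form $\ell$ on $M$ such that
$\ell\circ\varphi$ has a non-degenerate critical point at $y$.
\end{df}

\begin{lem}
\label{lem:move}
Assume that for some $\varphi:(Y,y)\to(M,0)$, the local ring $R$ of
$\varphi^{-1}(Z)$ at $y$ is a $K_2$-regular isolated singularity of
dimension $d-\dim M+\dim Z$. Then there is a morphism
$\varphi':(Y',y')\to(M,0)$ with the same properties which is in general
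position.
\end{lem}

\begin{proof}[\bf Proof]
Choose \'etale coordinates at $y$. General position is a condition on
the $2$-jet of $\varphi$. We first check that it holds on a dense open
subset $\Theta$, defined over $\bbQ$, of the space of $2$-jets.
This is clear if $d\geq\dim M$. If $d<\dim M$, consider the pairs
consisting of a jet and a non-zero linear form $\ell$ which annihilates
its linear part. They form a vector bundle over the space of non-zero
forms, hence an irreducible variety, and this variety maps onto the
space of jets. The conditions in {\bf (Gen 2)} define a non-empty open
subset of it. Its image is constructible, dense and defined over $\bbQ$.

\sn
Choose a polynomial map $\psi$ in the coordinates, vanishing at $y$,
whose $2$-jet lies in $\Theta$. Put
$$\Phi=(1-t)\varphi+t\psi:Y\times\bbA^1\to M.$$
Let $A$ be the local ring of $\Phi^{-1}(Z)$ at $(y,0)$, so that
$A/(t)=R$. The variety $Z\times Y\times\bbA^1$ is Cohen-Macaulay.
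By the assumption on $\dim R$, the equations of the graph of $\Phi$,
followed by $t$, form a regular sequence on it at $(0,y,0)$.
Hence $A$ is determinantal and $t$ is a non-zero divisor of $A$.

\sn
Let $\pp\subset A$ be the prime ideal of the line $\{y\}\times\bbA^1$.
By Theorem~\ref{thm:introlocal} $\mathrm{(1)}$, $A_{\pp}$ is
$K_2$-regular. The singular locus of $A$ meets $\{t=0\}$ at most in the
closed point, so it has dimension at most one. Hence the punctured
spectrum of $A_{\pp}$ is regular. Now $A_{\pp}$ is the determinantal
ring defined by $\Phi$ on $Y\otimes_{\bbC}\bbC(t)$ at $y$. The $2$-jet
of this map lies in $\Theta(\bbC(t))$, because its value at $t=1$ lies
in $\Theta$. Extend scalars to an algebraic closure of $\bbC(t)$, and
choose an abstract isomorphism of this field with $\bbC$. Since $Z$, $M$
and $\Theta$ are defined over $\bbQ$, we obtain the required $\varphi'$
by \ref{lem:basic}.
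\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:introdet}]
The last assertion follows from the first by \ref{rem:format}
$\mathrm{(3)}$. Suppose that some determinantal ring is $K_2$-regular
and not regular. Localize it at a minimal prime of its singular locus.
By \ref{rem:Lefschetz} and \ref{rem:format}, we obtain a format and a
morphism $\varphi:(Y,y)\to(M,0)$ as in \ref{lem:move} whose ring is not
regular. We have $r\geq1$ by \ref{cor:lci}. By \ref{lem:move}, there is
then a morphism in general position for the same format whose ring $R$
is a $K_2$-regular isolated singularity. We denote it by $\varphi$
again.

\sn
Assume {\bf (Gen 1)}. Then $R$ is essentially \'etale over the local
ring of $Z\times\bbA^{d-\dim M}$ at the origin, so the latter is
$K_2$-regular. Let $H$ be the hypersurface of singular square matrices
of size $r+1$ in case $\mathrm{(i)}$, and of singular alternating
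matrices of size $2r+2$ in case $\mathrm{(ii)}$. Extension by zero and
projection to the upper left corner exhibit $H$ as a retract of
$Z\times\bbA^{d-\dim M}$, preserving the origins. So $\cO_{H,0}$ is
$K_2$-regular by \ref{lem:basic} $\mathrm{(2)}$. But $H$ is defined by a
form of degree $r+1\geq2$, and this contradicts \ref{cor:lci}.

\sn
Assume {\bf (Gen 2)}, and let $\ell$ be the corresponding form.
Let $T=(T_1,\ldots,T_c)$ be the coordinates of $M$. We apply
section~\ref{sec:global} to
$$U=Z\times Y,\qquad x=(0,y),\qquad g=T-\varphi,$$
where we have replaced $Y$ by an affine neighbourhood of $y$.
By \ref{rem:format} $\mathrm{(1)}$, $g$ is a regular sequence with
quotient $R$. Take $h$ as in \ref{thm:global} with $n\geq3$.
By \ref{prop:local} $\mathrm{(2)}$, the Milnor fibre of $\ell\circ h$ at
$x$ is acyclic.

\sn
On the other hand, $\ell\circ h$ is the restriction to $Z\times Y$ of a
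function $G$ on $(M\times Y,x)$ which agrees with
$\ell(T)-\ell\circ\varphi$ up to terms of order at least three.
The restriction of $G$ to $\{0\}\times Y$ has a non-degenerate critical
point at $y$. By the holomorphic Morse lemma with parameters $T$, there
are local coordinates $(T,z_1,\ldots,z_d)$ on $M\times Y$ in which
$$G=G_0(T)+z_1^2+\cdots+z_d^2,$$
and the differential of $G_0$ at the origin is $\ell$. In these
coordinates $Z\times Y$ is $Z\times\bbC^d$. The Sebastiani-Thom theorem
for singular spaces \cite{Mas01} says that the vanishing cycles of a sum
of functions in separate variables are the tensor product of those of
the summands. So $(\phi_{\ell\circ h}\bbQ)_x$ is a shift of
$(\phi_{G_0|_Z}\bbQ)_0$. This is non-zero by \ref{lem:link}, which is a
contradiction.
\end{proof}

\end{document}
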